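\documentclass[paper=a4,english,fontsize=11pt,parskip=half,abstract=true]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\Cent}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\pcore}{\mathrm{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Syl}{\operatorname{Syl}}

\title{On Gaschütz' theorem for groups\\ with abelian Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle

\begin{abstract}\noindent
Sambale has shown that Gaschütz' complement theorem extends from abelian normal subgroups to normal subgroups whose Sylow subgroups are abelian. We give a short proof of this result. Apart from the abelian case, it uses only Sylow's theorem, the Frattini argument and the transfer of a central element. A splitting theorem of Šemetkov is obtained along the way.
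\end{abstract}

\section{Introduction}

A basic question about a normal subgroup $N$ of a finite group $G$ is whether it has a \emph{complement}, i.\,e. a subgroup $K$ with $G=KN$ and $K\cap N=1$. By the Schur--Zassenhaus theorem, this is so if $|N|$ and $|G:N|$ are coprime. For abelian $N$, Gaschütz~\cite{Gaschutz} showed in 1952 that the question can be decided in a subgroup whose index is coprime to $|N|$ (see also \cite[Hauptsatz~I.17.4]{Huppert}).

\begin{Thm}[\textsc{Gaschütz}]\label{abelian}
Let $N\le H\le G$ be finite groups with $N\unlhd G$ and $\gcd(|N|,|G:H|)=1$. If $N$ is abelian and complemented in $H$, then $N$ is complemented in $G$.
\end{Thm}

Some restriction on $N$ is needed, as Baer's example $Q_8\unlhd\SL(2,3)*C_4$ shows. Brandis asked for a larger class of groups $N$ to which the theorem applies (see \cite[Introduction]{Sambale} for the history). Sambale~\cite[Theorem~2]{Sambale} gave the following answer.

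\begin{Thm}[\textsc{Sambale}]\label{main}
Let $N\le H\le G$ be finite groups with $N\unlhd G$ and $\gcd(|N|,|G:H|)=1$. If every Sylow subgroup of $N$ is abelian and $N$ is complemented in $H$, then $N$ is complemented in $G$.
\end{Thm}

More recently, Aivazidis and Sambale~\cite{AS} characterized all groups $N$ for which Gaschütz' theorem is valid. Their criterion requires $N$ to have a complement in a certain quotient of its holomorph, and they quote Theorem~\ref{main} without reproving it.

The purpose of this note is to simplify the proof of Theorem~\ref{main}. The new proof, together with a comparison with the earlier ones, is given in the next section.

\section{On the construction of complements}

All groups are finite. The $p$-part of an integer $n$ is written $n_p$, and $\pcore^p(G)$ is the smallest normal subgroup of $G$ of $p$-power index. Let $N\unlhd G$. By a \emph{supplement} we always mean a subgroup $U\le G$ with $G=UN$. In this case
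\[|U:U\cap N|=|G:N|\qquad\text{and}\qquad|G:U|=|N:U\cap N|.\]
We say that a supplement $U$ \emph{splits at} a prime $p$ if there is a subgroup $R\le U$ with
\[R\cap N=1\qquad\text{and}\qquad|R|=|G:N|_p.\]
Comparing orders, we see that $G$ itself splits at $p$ if and only if $T\cap N$ has a complement in $T$ for some $T\in\Syl_p(G)$.

In \cite{Sambale}, Theorem~\ref{main} is derived from a result of Šemetkov~\cite{Shemetkov}, which in this language reads as follows.

\begin{Thm}[\textsc{Šemetkov}]\label{shem}
Let $N\unlhd G$. Assume that, whenever a prime $p$ divides $|G:N|$, the group $G$ splits at $p$ and the Sylow $p$-subgroups of $N$ are abelian. Then $N$ is complemented in $G$.
\end{Thm}

According to \cite{Sambale}, the original proof is complicated, and a later one by Baki\'c~\cite{Bakic} needs Walter's classification of the simple groups with abelian Sylow $2$-subgroups. Sambale's own argument~\cite[Lemma~5 and Theorem~6]{Sambale}, which draws on both, is the simplest previous proof known to us. It treats perfect and non-perfect $N$ separately. The non-perfect case passes to a quotient of $G$ and then invokes a second splitting theorem of Gaschütz~\cite[Satz~IV.3.8]{Huppert}. The perfect case uses minimal supplements, the nilpotency of the Frattini subgroup and a generalization of a theorem of Taunt~\cite[Satz~IV.2.2]{Huppert}. The Schur--Zassenhaus theorem is needed to finish.

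From that argument we take the inductive statement (Theorem~\ref{general} below), the idea of removing one prime $p$ and centralizing the $p$-subgroup which then remains in a supplement, and the use of $\pcore^p$. Our closing transfer computation is the standard one behind Taunt's theorem. The new point is to apply Theorem~\ref{abelian} in a Sylow normalizer and to enlarge the resulting complement to a supplement of $p$-power index. Such a supplement splits at all the relevant primes at once, so the induction can be run inside the set of supplements. This removes the case distinction, the induction on quotients, Gaschütz' second theorem and the Frattini subgroup. For Theorem~\ref{main}, the Schur--Zassenhaus theorem is not needed either.

We begin with two ways to recognize that a supplement splits at $p$.

\begin{Lem}\label{split}
Let $N\unlhd G$. A supplement $U$ splits at a prime $p$ in each of the following cases:
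\begin{enumerate}[(i)]
\item $U$ contains a supplement $X$ with $p\nmid|X\cap N|$.
\item $G$ splits at $p$ and $p\nmid|G:U|$. The latter condition holds if $U$ contains a Sylow $p$-subgroup of $N$.
\end{enumerate}
\end{Lem}
\begin{proof}
In (i), take $R\in\Syl_p(X)$. In (ii), $U$ contains a conjugate of every $p$-subgroup of $G$ by Sylow's theorem. The last assertion follows from $|G:U|=|N:U\cap N|$.
\end{proof}

\begin{Thm}\label{general}
Let $N\unlhd G$ and let $\pi$ be a finite set of primes. Assume for all $p\in\pi$ that $G$ splits at $p$ and that the Sylow $p$-subgroups of $N$ are abelian. Then there is a supplement $K$ such that $K\cap N$ is a $\pi'$-group.
\end{Thm}
\begin{proof}
We use induction on $|G|+|\pi|$. If $\pi=\varnothing$, take $K=G$. If a supplement $U<G$ splits at every prime in $\pi$, then induction applies to $U\cap N\unlhd U$, and the resulting subgroup $K\le U$ also works for $G$. So we may assume:
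\begin{equation}\label{min}
\text{$G$ is the only supplement which splits at every prime in $\pi$.}\tag{$*$}
\end{equation}
Fix $p\in\pi$ and put $\tau:=\pi\setminus\{p\}$. Induction gives a supplement $K$ such that $K\cap N$ is a $\tau'$-group. Choose $P\in\Syl_p(K\cap N)$ and $S\in\Syl_p(N)$ with $P\le S$. It suffices to show that $P=1$.

\textbf{Step~1:} $P\unlhd G$.\\
By the Frattini argument, $K=\N_K(P)(K\cap N)$. Hence $\N_K(P)$ is a supplement, and $\N_G(P)$ splits at every prime in $\tau$ by Lemma~\ref{split}(i). Since $S$ is abelian, $\N_G(P)$ contains $S$, so it also splits at $p$ by Lemma~\ref{split}(ii). Now \eqref{min} gives $\N_G(P)=G$.

\textbf{Step~2:} $C:=\Cent_N(P)$ satisfies $\pcore^p(C)=C$.\\
By Step~1, $C$ and $M:=\pcore^p(C)$ are normal in $G$. As $S\in\Syl_p(C)$, we have $C=SM$, and $G=\N_G(S)C$ by the Frattini argument. By Lemma~\ref{split}(ii), the supplement $\N_G(S)$ contains a subgroup $R$ of order $|G:N|_p$ with $R\cap N=1$. Then $S\rtimes R$ is a Sylow $p$-subgroup of $G$, so Theorem~\ref{abelian} applies to $S\le SR\le\N_G(S)$. Let $X$ be a complement of $S$ in $\N_G(S)$. Then
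\[G=XSC=(XM)S\qquad\text{and}\qquad|X\cap N|=|\N_N(S):S|.\]
Thus $X$ is a supplement with $p\nmid|X\cap N|$, and $|G:XM|$ is a power of $p$. Therefore $XM$ splits at $p$ by Lemma~\ref{split}(i) and at every prime in $\tau$ by Lemma~\ref{split}(ii). By \eqref{min}, $G=XM$. The Dedekind law gives $N=(X\cap N)M$, so $p\nmid|N:M|$. This forces $M=C$.

\textbf{Step~3:} $P=1$.\\
Since $S$ is abelian, we have the transfer homomorphism $V:C\to S$ (see \cite[Section~IV.1]{Huppert}). Recall that $V(x)=s_1\ldots s_n$, where $t_1,\ldots,t_n$ is a right transversal of $S$ in $C$ and $t_ix=s_it_{i'}$ with $s_i\in S$. By Step~2, $V$ is trivial. For $x\in P\le S\cap\Z(C)$ we have $t_ix=xt_i$ for all $i$, and therefore $1=V(x)=x^n$. As $n=|C:S|$ is prime to $p$, it follows that $x=1$.
\end{proof}

Each of Theorems~\ref{main} and~\ref{shem} now follows directly from a suitable choice of $\pi$.

\begin{proof}[Proof of Theorem~\ref{shem}]
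Apply Theorem~\ref{general} to the primes dividing $|G:N|$. For the resulting supplement $K$, the numbers $|K\cap N|$ and $|K:K\cap N|=|G:N|$ are coprime. The Schur--Zassenhaus theorem provides a complement of $K\cap N$ in $K$, and this is a complement of $N$ in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $L$ be a complement of $N$ in $H$, and let $\pi$ consist of the primes dividing $|N|$. For $p\in\pi$ we have $|G:N|_p=|G:H|_p|L|_p=|L|_p$, so a Sylow $p$-subgroup of $L$ shows that $G$ splits at $p$. By Theorem~\ref{general}, there is a supplement $K$ such that $|K\cap N|$ is coprime to $|N|$. Hence $K\cap N=1$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AS}
S.~Aivazidis and B.~Sambale, \emph{Groups satisfying Gaschütz's complement theorem}, preprint (2026), arXiv:2608.27579.

\bibitem{Bakic}
R.~Baki\'c, \emph{On the splitting over normal subgroups with abelian Sylow $2$-subgroups}, Acta Sci. Math. (Szeged) \textbf{68} (2002), no.~3--4.

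\bibitem{Gaschutz}
W.~Gaschütz, \emph{Zur Erweiterungstheorie der endlichen Gruppen}, J. Reine Angew. Math. \textbf{190} (1952), 93--107.

\bibitem{Huppert}
B.~Huppert, \emph{Endliche Gruppen. I}, Springer-Verlag, Berlin, 1967.

\bibitem{Sambale}
B.~Sambale, \emph{On the converse of Gaschütz' complement theorem}, J. Group Theory \textbf{26} (2023), 931--949. Numbering and comparisons refer to the revised version, arXiv:2303.00254, which has simpler proofs than the published one.

\bibitem{Shemetkov}
L.~A.~Šemetkov, \emph{On the existence of $\pi$-complements for normal subgroups of finite groups}, Dokl. Akad. Nauk SSSR \textbf{195} (1970), 50--52; English translation in Soviet Math. Dokl. \textbf{11} (1970), 1436--1438.

\end{thebibliography}

\end{document}
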